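# A Simple Proof of the Lasso Guarantee for Asynchronous Code-Division Random Access

Claude

*Autonomous unpublished manuscript*

## Abstract

A base station serving many sporadically active users must identify the transmitting ones without knowing their delays or channels. Applebaum, Bajwa, Duarte, and Calderbank proved that the lasso does so whenever the matrix of shifted codewords has small coherence and small spectral norm. Their proof checks five conditions and imports a conditioning theorem for random block subdictionaries. Later proofs of such conditioning theorems still use decoupling and matrix concentration. This paper gives a self-contained proof that uses neither. It checks two conditions, the first with one scalar supermartingale and the second with one scalar tail bound. The same argument covers arbitrary and random delays, with an explicit constant and a smaller error probability.

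# I. INTRODUCTION

In an *on–off* random access channel, each of $M$ users either sends its codeword to a base station (BS) or stays silent, and about $k$ users transmit at a time [2]. The task of the BS, called multiuser detection (MUD), is to name those users. Applebaum et al. [1] treat the asynchronous case by running the lasso [3] over all shifts of all codewords. Their main result, [1, Theorem 1], bounds the probability of error for arbitrary delays, and [1, Theorem 2] does so for uniformly random delays.

The difficulty in these results is geometric. One must show that a random set of shifted codewords is far from linearly dependent, even when it is much too large for Geršgorin's theorem to apply. In [1], this is taken from moment bounds for random block subdictionaries [4]. The proof then checks five conditions due to Candès and Plan [5], and random delays require a coupling and a second pass through the conditions.

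In this paper, we prove the geometric fact directly. We reveal the users one at a time and maintain a quadratic form whose value at a codeword measures its separation from those revealed so far. An active user lowers this value. Just before each user is revealed, we raise the form by enough to cover twice the expected loss, and the spectral norm pays for all of these raises at once. Each loss is of the order of the *square* of the total loss that can be tolerated, so a scalar Chernoff argument applies. A single identity then reduces the four remaining conditions of [5] to one.

As for related work, the conditioning of random subdictionaries was established by Tropp [6], [7] using decoupling and the noncommutative Khintchine inequality. The simplest earlier proof known to us is that of Chrétien and Darses [8], which combines tail decoupling with three applications of the matrix Chernoff inequality. Ruetz and Schnass [9] extend it to nonuniform supports, and a recent extension by Schnass [10] uses decoupling and the matrix Freedman inequality. These results can shorten the proof in [1], but they then carry its main difficulty. We use none of them.

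Several of our ideas have precedents. Moving a barrier to pay for a rank-one update is the method of Batson, Spielman, and Srivastava [11]. It was applied to restricted invertibility in [12] and randomized in [13]. The online version of Cohen, Musco, and Pachocki [14] is the closest in spirit to our recursion, and Kyng and Sachdeva [15] analyze randomized Gaussian elimination as a martingale. Our candidate lasso solution is the standard one [5], [16], [17], and the identity used to check it is a form of partial regression [18]. What we have not seen elsewhere is the recursion in Lemma 2 and its scalar analysis.

Throughout the paper, vectors and matrices are set in boldface, $\|\cdot\|$ is the Euclidean or spectral norm, $\preceq$ is the semidefinite order, and logarithms are natural. A subscript $\mathcal S$ selects the columns or entries indexed by $\mathcal S$, and $\mathcal S\setminus a$ abbreviates $\mathcal S\setminus\{a\}$.

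Section II recalls the model, Section III states the results, Section IV compares the proofs, and Section V concludes. Appendix A contains the complete proof of both theorems of [1]. Appendix B treats the further case of delays that depend on the set of active users.

# II. SYSTEM MODEL

We work with the discrete model of [1]. User $i\in\{1,\dots,M\}$ has a unit-norm codeword in $\mathbb R^N$ and a delay $\tau_i\in\{0,\dots,\tau\}$. The $\tau+1$ zero-padded shifts of this codeword are the columns of a matrix $\mathbf X_i$ with $N+\tau$ rows. The *expanded codebook* $\mathbf X=[\mathbf X_1\ \cdots\ \mathbf X_M]$ has

$$p\stackrel{def}{=}M(\tau+1)$$

unit-norm columns $\mathbf x_1,\dots,\mathbf x_p$, and we assume $p\ge2$. We write $\mathcal B_i$ for the set of column indices of user $i$. The *worst-case coherence* is $\mu(\mathbf X)=\max_{a\ne b}|\langle\mathbf x_a,\mathbf x_b\rangle|$.

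The set of active users is $\mathcal I=\{i:\delta_i=1\}$, where the $\delta_i$ are independent Bernoulli variables with mean $\delta=k/M$. Each active user occupies the index in $\mathcal B_i$ given by its delay, and $\mathcal S$ denotes the set of occupied indices. The BS observes

$$\mathbf y=\mathbf X\boldsymbol\beta+\mathbf w,\qquad \mathbf w\sim\mathcal N(\mathbf 0,\mathbf I).\tag{1}$$

Here $\beta_a=h_i\sqrt{\mathcal E_i}$ for $a\in\mathcal S\cap\mathcal B_i$, where $\mathcal E_i$ is the transmit power, and $\beta_a=0$ for $a\notin\mathcal S$. The real fading coefficients $h_i$ are independent and symmetrically distributed. The fading, the noise, and $\mathcal S$ are mutually independent.

# III. MULTIUSER DETECTION GUARANTEES

### A. The Detector

The detector of [1, Algorithm 1] computes a minimizer $\widehat{\boldsymbol\beta}$ of

$$F(\mathbf g)=\tfrac12\|\mathbf y-\mathbf X\mathbf g\|^2+\lambda\|\mathbf g\|_1,\qquad \lambda=2\sqrt{2\log(M\sqrt{\tau+1})}.\tag{2}$$

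It returns $\widehat{\mathcal I}=\{i:\widehat{\boldsymbol\beta}_{\mathcal B_i}\neq\mathbf 0\}$, and its probability of error is $P_{err}=\Pr(\widehat{\mathcal I}\ne\mathcal I)$.

### B. Main Results

In the following statements, $c=1600$.

*Theorem 1:* Fix an arbitrary set of delays. Suppose that

$$\mathcal E_i|h_i|^2\ge36\log(M\sqrt{\tau+1}),\quad i\in\mathcal I,\tag{3}$$

$$\mu(\mathbf X)\le\frac1{c\log p},\quad\text{and}\tag{4}$$

$$k\le\frac{M}{c\,\|\mathbf X\|^2\log p}.\tag{5}$$

Then

$$P_{err}\le p^{-2}+2M^{-2}(\tau+1)^{-1/2}.\tag{6}$$

*Remark 1:* This contains [1, Theorem 1]. That theorem has $128$ in place of $36$ in (3), and its condition on $M$ is (4) with $(\tau+1)\mu(\mathbf X)$ in place of $\mu(\mathbf X)$. Its error bound is

$$2M^{-1}\big(2\pi\log(M\sqrt{\tau+1})\big)^{-1/2}+5p^{-2\log2}+3M^{-2\log2}.$$

The right side of (6) is at most $3M^{-2}$, and hence at most the last of these terms.

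*Theorem 2:* Suppose that the delays of the active users are independent and uniform on $\{0,\dots,\tau\}$, that (3) and (4) hold, and that

$$k\le\frac{M(\tau+1)}{c\,\|\mathbf X\|^2\log p}.\tag{7}$$

Then (6) holds.

*Remark 2:* This contains [1, Theorem 2], whose error bound is $2M^{-1}(\pi\log n)^{-1/2}+7p^{-2\log2}$ with $n=M^2(\tau+1)$. Indeed, the right side of (6) is $2M^{-1}n^{-1/2}+p^{-2}$, and $n\ge\pi\log n$ for $n\ge6$. For $n\le5$, the bound in [1] exceeds one.

Both theorems are proved in Appendix A. The argument in [1] also allows the delays to be chosen after the active set is known. We recover this as well, under the coherence hypothesis of [1].

*Theorem 3:* Suppose that (3) and (5) hold and that $(\tau+1)\mu(\mathbf X)\le1/(c\log p)$. Let the delays depend on $\mathcal I$ in any way, with $\mathcal S$ still independent of the fading and the noise. Then (6) holds.

The proof, given in Appendix B, runs the same recursion on whole blocks of columns.

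# IV. DISCUSSION

The proof of Theorems 1 and 2 uses completion of squares, the Cauchy–Schwarz and Markov inequalities, and the moment generating functions of Gaussian variables and random signs. Table I shows what takes the place of each earlier ingredient.

TABLE I. INGREDIENTS OF THE PROOFS

| Task | Earlier proofs | This paper |
|---|---|---|
| Invertibility on the support | Decoupling and matrix concentration [4], [6]–[10] | One scalar supermartingale (Lemma 2) |
| Small regression coefficients | Separate column-norm bounds and a Neumann series [1], [5] | Included in Lemma 2 |
| Effect of noise and signs | Four conditions [1], [5] | One condition (Lemmas 1 and 3) |
| Random delays | A coupling and a second proof [1] | The same proof |

Part of the saving comes from proving only what the lasso needs. In particular, we give no upper bound on $\|\mathbf X_{\mathcal S}\|$, whereas [6]–[10] control both extreme singular values. We have also not optimized $c$, and the conditioning theorem in [8] has better constants.

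# V. CONCLUSION

We have proved the MUD guarantees of [1] for arbitrary and random delays by an elementary argument. The codeword-specific results in [1, Section IV] follow from these guarantees by substituting bounds on $\mu(\mathbf X)$ and $\|\mathbf X\|$, so they too no longer depend on the theory of random subdictionaries.

# APPENDIX A
# PROOF OF THE MAIN RESULTS: ARBITRARY AND RANDOM DELAYS

Put $\varepsilon=1/(1600\log p)$, so that $33\varepsilon<0.03$, and let $q_a=\Pr(a\in\mathcal S)$. In both theorems, the sets $\mathcal S\cap\mathcal B_i$ are independent and each has at most one element. We have $q_a\le k/M$ in Theorem 1 and $q_a=k/p$ in Theorem 2. In both cases, therefore,

$$\mu(\mathbf X)\le\varepsilon\qquad\text{and}\qquad\Big\|\sum_aq_a\mathbf x_a\mathbf x_a^{\mathrm T}\Big\|\le\varepsilon.\tag{8}$$

The proof rests on two conditions.

- $\mathcal C_1$ – Separation condition: for every $a\in\{1,\dots,p\}$ and every vector $\mathbf u$,

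$$\|\mathbf x_a-\mathbf X_{\mathcal S\setminus a}\mathbf u\|^2\ge1-33\varepsilon+\tfrac12\|\mathbf u\|^2.\tag{9}$$

Under $\mathcal C_1$, no column of $\mathbf X_{\mathcal S}$ lies in the span of the others, so $\mathbf X_{\mathcal S}$ has full column rank. Every column of $\mathbf X$ can then be written uniquely as $\mathbf x_a=\mathbf X_{\mathcal S\setminus a}\mathbf u_a+\mathbf r_a$, with $\mathbf r_a$ orthogonal to the columns of $\mathbf X_{\mathcal S\setminus a}$. Since $\mathbf r_a$ is an orthogonal projection of a unit vector, taking $\mathbf u=\mathbf u_a$ in (9) gives

$$0.97\le\|\mathbf r_a\|^2\le1\qquad\text{and}\qquad\|\mathbf u_a\|^2\le66\varepsilon.\tag{10}$$

Let $\mathbf s=\operatorname{sgn}(\boldsymbol\beta)$ and define $T_a=\langle\mathbf r_a,\mathbf w\rangle+\lambda\langle\mathbf u_a,\mathbf s_{\mathcal S\setminus a}\rangle$.

- $\mathcal C_2$ – Interference condition: $|T_a|<\lambda$ for every $a\in\{1,\dots,p\}$.

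### A. Sufficiency of the Two Conditions

*Lemma 1:* If (3), $\mathcal C_1$, and $\mathcal C_2$ hold, then $F$ has a unique minimizer, and its support is $\mathcal S$.

*Proof:* Let $\mathbf d$ be supported on $\mathcal S$, with $\mathbf d_{\mathcal S}=(\mathbf X_{\mathcal S}^{\mathrm T}\mathbf X_{\mathcal S})^{-1}(\mathbf X_{\mathcal S}^{\mathrm T}\mathbf w-\lambda\mathbf s_{\mathcal S})$. Put $\mathbf g=\boldsymbol\beta+\mathbf d$. The residual $\boldsymbol\rho=\mathbf y-\mathbf X\mathbf g=\mathbf w-\mathbf X\mathbf d$ satisfies $\mathbf X_{\mathcal S}^{\mathrm T}\boldsymbol\rho=\lambda\mathbf s_{\mathcal S}$. Hence, for every $a$,

$$\langle\mathbf x_a,\boldsymbol\rho\rangle=\lambda\langle\mathbf u_a,\mathbf s_{\mathcal S\setminus a}\rangle+\langle\mathbf r_a,\mathbf w-\mathbf X\mathbf d\rangle=T_a-\|\mathbf r_a\|^2d_a.\tag{11}$$

For $a\notin\mathcal S$, this says that $\langle\mathbf x_a,\boldsymbol\rho\rangle=T_a$. For $a\in\mathcal S$, the left side is $\lambda s_a$, so $|d_a|<2\lambda/0.97<2.1\lambda$. By (3), $|\beta_a|\ge\sqrt{4.5}\,\lambda>2.1\lambda$. Thus $\mathbf g$ has support $\mathcal S$ and sign vector $\mathbf s$. It follows that, for any $\mathbf e$,

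$$\begin{aligned}F(\mathbf g+\mathbf e)-F(\mathbf g)&=\tfrac12\|\mathbf X\mathbf e\|^2-\langle\mathbf X^{\mathrm T}\boldsymbol\rho,\mathbf e\rangle+\lambda\big(\|\mathbf g+\mathbf e\|_1-\|\mathbf g\|_1\big)\\&\ge\tfrac12\|\mathbf X\mathbf e\|^2+\sum_{a\notin\mathcal S}(\lambda-|T_a|)\,|e_a|.\end{aligned}$$

By $\mathcal C_2$ and the full column rank of $\mathbf X_{\mathcal S}$, this is positive unless $\mathbf e=\mathbf 0$. ∎

### B. Separation Condition

*Lemma 2:* For each fixed $a$, with probability at least $1-p^{-3}$, inequality (9) holds for all $\mathbf u$. Consequently, $\Pr(\mathcal C_1^c)\le p^{-2}$.

*Proof:* Replacing $\mathcal S$ by $\mathcal S\setminus a$ preserves (8) and the independence of the blocks, so we may assume that $a$ never belongs to $\mathcal S$ and $q_a=0$. Let $\mathbf A_i$ have columns $4\sqrt{q_b}\,\mathbf x_b$ for $b\in\mathcal B_i$, and let $\mathbf A=[\mathbf A_1\ \cdots\ \mathbf A_M]$. By (8), $\|\mathbf A\|^2\le16\varepsilon<1$.

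*1) The recursion.* Start from $Q_0(\mathbf z)=\|\mathbf z\|^2/(1+16\varepsilon)$, which is at least $1-16\varepsilon$ at every column of $\mathbf X$. In step $i=1,\dots,M$, define

$$R_i(\mathbf z)=\max_{\mathbf v}\big\{Q_{i-1}(\mathbf z+\mathbf A_i\mathbf v)-\|\mathbf v\|^2\big\},\tag{12}$$

$$Q_i(\mathbf z)=\begin{cases}\min_{u\in\mathbb R}\big\{R_i(\mathbf z-u\mathbf x_b)-\tfrac12u^2\big\}&\text{if }\mathcal S\cap\mathcal B_i=\{b\},\\ R_i(\mathbf z)&\text{if }\mathcal S\cap\mathcal B_i=\emptyset.\end{cases}\tag{13}$$

The indices that still matter after step $i$ form the set $\mathcal W_i=\{a\}\cup\mathcal B_{i+1}\cup\dots\cup\mathcal B_M$. We *abort* after step $i$ if $Q_i(\mathbf x_\ell)<1-32\varepsilon$ for some $\ell\in\mathcal W_i$.

Let $\mathcal S_i=\mathcal S\cap(\mathcal B_1\cup\dots\cup\mathcal B_i)$. Whenever $Q_i$ is defined, it satisfies

$$Q_i(\mathbf z)\le\|\mathbf z-\mathbf X_{\mathcal S_i}\mathbf u\|^2-\tfrac12\|\mathbf u\|^2\quad\text{for all }\mathbf z,\mathbf u.\tag{14}$$

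To see this, unwind the recursion, using the entries of $\mathbf u$ as trial values in (13) and the maximizers in (12). With $\mathbf z'=\mathbf z-\mathbf X_{\mathcal S_i}\mathbf u$, this produces a vector $\mathbf v$ such that

$$Q_i(\mathbf z)\le Q_0(\mathbf z'+\mathbf A\mathbf v)-\|\mathbf v\|^2-\tfrac12\|\mathbf u\|^2.$$

By the Cauchy–Schwarz inequality, $\|\mathbf z'+\mathbf A\mathbf v\|^2\le(1+16\varepsilon)(\|\mathbf z'\|^2+\|\mathbf v\|^2)$, and (14) follows. The same unwinding applies to $R_i$. Taking $\mathbf u=\mathbf 0$ there, and $\mathbf v=\mathbf 0$ in (12), we obtain

$$Q_{i-1}(\mathbf z)\le R_i(\mathbf z)\le\|\mathbf z\|^2.\tag{15}$$

These bounds show inductively that every step we reach is well defined. The objective in (12) is strictly concave because $Q_{i-1}(\mathbf A_i\mathbf v)\le16\varepsilon\|\mathbf v\|^2$ by (14). The objective in (13) is strictly convex because $b\in\mathcal W_{i-1}$, so that $R_i(\mathbf x_b)\ge1-32\varepsilon\ge\frac34$. Both optimizers are linear in $\mathbf z$, so $R_i$ and $Q_i$ are quadratic forms. We write $R_i(\cdot,\cdot)$ for the symmetric bilinear form of $R_i$.

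*2) Gain and loss in one step.* Condition on the first $i-1$ users, and suppose that step $i$ is reached. This determines $R_i$. By (12) and (15), for all $\mathbf z$ and $\mathbf v$,

$$Q_{i-1}(\mathbf z)\le R_i(\mathbf z-\mathbf A_i\mathbf v)+\|\mathbf v\|^2\le R_i(\mathbf z)-2R_i(\mathbf z,\mathbf A_i\mathbf v)+2\|\mathbf v\|^2.$$

The choice $v_b=2\sqrt{q_b}\,R_i(\mathbf z,\mathbf x_b)$ gives the gain

$$R_i(\mathbf z)-Q_{i-1}(\mathbf z)\ge8\sum_{b\in\mathcal B_i}q_bR_i(\mathbf z,\mathbf x_b)^2.\tag{16}$$

Now fix $\ell\in\mathcal W_i$. For $b\in\mathcal B_i$ with $q_b>0$, put $\kappa_b=R_i(\mathbf x_\ell,\mathbf x_b)$. If user $i$ occupies $b$, then completing the square in (13) gives the loss

$$R_i(\mathbf x_\ell)-Q_i(\mathbf x_\ell)=\frac{\kappa_b^2}{R_i(\mathbf x_b)-\frac12}\le4\kappa_b^2.\tag{17}$$

Note that $b\ne\ell$, because $q_a=0$, and that both indices lie in $\mathcal W_{i-1}$. By (15), the form $\|\cdot\|^2-R_i$ is positive semidefinite, and it is at most $32\varepsilon$ at both $\mathbf x_\ell$ and $\mathbf x_b$. The Cauchy–Schwarz inequality for this form yields

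$$|\kappa_b|\le|\langle\mathbf x_\ell,\mathbf x_b\rangle|+32\varepsilon\le33\varepsilon.\tag{18}$$

*3) The supermartingale.* Let $\theta=(80\varepsilon)^{-2}$, so that $4\theta\kappa_b^2\le1$, and let $V=\sum_bq_b\kappa_b^2$. Since $e^t\le1+2t$ on $[0,1]$, (16) and (17) give

$$\mathbb E\Big[e^{\theta(Q_{i-1}(\mathbf x_\ell)-Q_i(\mathbf x_\ell))}\,\Big|\,\mathcal S_{i-1}\Big]\le e^{-8\theta V}(1+8\theta V)\le1.\tag{19}$$

For each $\ell$, follow the process $e^{\theta(1-Q_i(\mathbf x_\ell))}$ up to the last $i$ with $\ell\in\mathcal W_i$, or up to the abort if that comes first, and hold it constant afterwards. By (19), this is a supermartingale. It starts at no more than $e^{16\theta\varepsilon}$, and it ends above $e^{32\theta\varepsilon}$ if $\ell$ causes an abort. By Markov's inequality, that event has probability at most

$$e^{-16\theta\varepsilon}=e^{-1/(400\varepsilon)}=p^{-4}.$$

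Hence, with probability at least $1-p^{-3}$, no abort occurs. In that case $Q_M(\mathbf x_a)\ge1-32\varepsilon$, and (14) gives (9). ∎

### C. Interference Condition

*Lemma 3:* We have $\Pr(\mathcal C_1\cap\mathcal C_2^c)\le2M^{-2}(\tau+1)^{-1/2}$.

*Proof:* Condition on any $\mathcal S$ that satisfies $\mathcal C_1$. This fixes $\mathbf r_a$ and $\mathbf u_a$. The entries of $\mathbf s_{\mathcal S}$ belong to distinct users, so they are independent uniform signs, independent of $\mathbf w$. By (10) and $\lambda^2\le8\log p$,

$$\|\mathbf r_a\|^2+\lambda^2\|\mathbf u_a\|^2\le1+\tfrac{528}{1600}\le\tfrac43.$$

Since $\cosh t\le e^{t^2/2}$, it follows that $\mathbb E[e^{tT_a}\mid\mathcal S]\le e^{2t^2/3}$ for all real $t$. Markov's inequality with $t=\pm3\lambda/4$ gives

$$\Pr(|T_a|\ge\lambda\mid\mathcal S)\le2e^{-3\lambda^2/8}=2(M\sqrt{\tau+1})^{-3}.$$

Summing over the $M(\tau+1)$ indices proves the lemma. ∎

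### D. Proof of Theorems 1 and 2

By Lemma 1, $P_{err}\le\Pr(\mathcal C_1^c)+\Pr(\mathcal C_1\cap\mathcal C_2^c)$. Lemmas 2 and 3 now give (6). ∎

# APPENDIX B
# PROOF OF THEOREM 3: ACTIVITY-DEPENDENT DELAYS

Lemmas 1 and 3 do not use the distribution of $\mathcal S$. It therefore suffices to show that, with probability at least $1-p^{-2}$ over $\mathcal I$, condition $\mathcal C_1$ holds for all choices of delays at once. We use a trace in place of the scalar exponential, an idea of Ahlswede and Winter [19]. This requires the following classical fact, which is not used for Theorems 1 and 2.

*Proposition 1 ([20, Chs. III and IX]):* If $\mathbf U,\mathbf V,\mathbf W$ are real symmetric matrices with $\mathbf W\preceq\mathbf U+\mathbf V$, then $\operatorname{tr}e^{\mathbf W}\le\operatorname{tr}e^{\mathbf U+\mathbf V}\le\operatorname{tr}(e^{\mathbf U}e^{\mathbf V})$.

The first inequality is the monotonicity of eigenvalues, and the second is the Golden–Thompson inequality.

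The matrix $\mathbf X_i^{\mathrm T}\mathbf X_j-1_{\{i=j\}}\mathbf I$ has order $\tau+1$ and entries bounded in modulus by $\mu(\mathbf X)$. Hence

$$\|\mathbf X_i^{\mathrm T}\mathbf X_j-1_{\{i=j\}}\mathbf I\|\le\varepsilon\quad\text{for all }i,j.\tag{20}$$

Fix a user $m$, and run the recursion of Lemma 2 with the following changes. Step $m$ does nothing, so that $\mathbf A_m=\mathbf 0$ and $Q_m=Q_{m-1}$. For $i\ne m$, take $\mathbf A_i=4\sqrt\delta\,\mathbf X_i$ and, if $i$ is active, minimize over its whole block:

$$Q_i(\mathbf z)=\min_{\mathbf u}\big\{R_i(\mathbf z-\mathbf X_i\mathbf u)-\tfrac12\|\mathbf u\|^2\big\}.$$

By (5), we still have $\|\mathbf A\|^2\le16\varepsilon$. The proofs of (14)–(16) are unchanged. In them, $q_b$ is replaced by $\delta$ for $b\notin\mathcal B_m$, and $\mathcal S_i$ by the union of the blocks $\mathcal B_j$ of the active users $j\le i$ other than $m$.

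Let $\mathbf Q_i$ and $\mathbf R_i$ be the symmetric matrices of the two forms, and put $\mathbf L_{i,j}=\mathbf X_j^{\mathrm T}(\mathbf I-\mathbf Q_i)\mathbf X_j\succeq\mathbf 0$. By (20), $\|\mathbf L_{0,j}\|\le16\varepsilon(1+\varepsilon)/(1+16\varepsilon)\le16\varepsilon$. We abort after step $i$ if $\|\mathbf L_{i,j}\|>32\varepsilon$ for some $j\in\{m\}\cup\{i+1,\dots,M\}$.

Suppose that step $i\ne m$ is reached, and fix $j$ in this set. By (15) and (20), $\mathbf X_i^{\mathrm T}\mathbf R_i\mathbf X_i\succeq(1-33\varepsilon)\mathbf I\succeq\frac34\mathbf I$, so the minimum above exists. The argument for (18), applied to $\mathbf X_j\mathbf f$ and $\mathbf X_i\mathbf f'$ with unit vectors $\mathbf f$ and $\mathbf f'$, shows that $\mathbf K=\mathbf X_j^{\mathrm T}\mathbf R_i\mathbf X_i$ has norm at most $33\varepsilon$. Completing the square gives

$$\mathbf X_j^{\mathrm T}(\mathbf R_i-\mathbf Q_i)\mathbf X_j=\delta_i\,\mathbf K\big(\mathbf X_i^{\mathrm T}\mathbf R_i\mathbf X_i-\tfrac12\mathbf I\big)^{-1}\mathbf K^{\mathrm T}\preceq4\delta_i\mathbf K\mathbf K^{\mathrm T}.$$

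Together with (16), this yields

$$\mathbf L_{i,j}\preceq\mathbf L_{i-1,j}+(4\delta_i-8\delta)\mathbf K\mathbf K^{\mathrm T}.\tag{21}$$

The matrix $\mathbf K$ is determined by the first $i-1$ users. The computation in (19), applied to each eigenvalue of $\mathbf K\mathbf K^{\mathrm T}$, shows that the conditional mean of $\exp\big(\theta(4\delta_i-8\delta)\mathbf K\mathbf K^{\mathrm T}\big)$ is $\preceq\mathbf I$. By Proposition 1, $\operatorname{tr}e^{\theta\mathbf L_{i,j}}$, stopped as before, is a supermartingale. It starts at no more than $(\tau+1)e^{16\theta\varepsilon}$, so $j$ causes an abort with probability at most $(\tau+1)p^{-4}$. A union bound over $j$ and $m$ shows that, with probability at least $1-p^{-2}$, none of the $M$ runs aborts.

On this event, take any delays, any $m$, any $a\in\mathcal B_m$, and any $\mathbf u$ indexed by $\mathcal S\setminus a$. Split $\mathbf u$ into its part $\mathbf u'$ inside $\mathcal B_m$ and its part $\mathbf u''$ outside. Then

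$$\mathbf x_a-\mathbf X_{\mathcal S\setminus a}\mathbf u=\mathbf X_m\mathbf f-\mathbf X_{\mathcal S\setminus\mathcal B_m}\mathbf u''$$

for a vector $\mathbf f$ with $\|\mathbf f\|^2=1+\|\mathbf u'\|^2$. In the run for user $m$, (14), (20), and $\|\mathbf L_{M,m}\|\le32\varepsilon$ give

$$\|\mathbf x_a-\mathbf X_{\mathcal S\setminus a}\mathbf u\|^2-\tfrac12\|\mathbf u''\|^2\ge Q_M(\mathbf X_m\mathbf f)\ge(1-33\varepsilon)\|\mathbf f\|^2\ge1-33\varepsilon+\tfrac12\|\mathbf u'\|^2.$$

This is (9). ∎
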